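\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\SR}{\mathcal K^0}
\newcommand{\SRR}{\mathcal R^0}
\newcommand{\SO}{\mathcal O}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Co}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title[Integral closure and continuous rational functions]{The integral closure of the ring of continuous rational functions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

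\begin{abstract}
We determine the integral closure of the ring of continuous rational functions, and of the ring of hereditarily rational functions, on the central locus of any irreducible real algebraic set. We prove a finiteness theorem for this closure, and we characterize the sets for which it is again the ring of continuous rational functions on a central locus.
\end{abstract}

\maketitle

The integral closure of the coordinate ring of a complex affine variety has two basic properties. Its elements are recognized by their behavior near each point, and it is itself the ring of functions on a space finite over the variety. This paper establishes counterparts of both properties for continuous rational functions in real algebraic geometry.

Let $X$ be an irreducible real algebraic set, and let $\Cent X$ be the Euclidean closure of its non-singular locus $X_{reg}$. The continuous rational functions on $\Cent X$ form a domain $\SR(\Cent X)$ with fraction field $\K(X)$. It contains the ring $\SRR(\Cent X)$ of hereditarily rational, or regulous, functions \cite{KN,FHMM}. Fichou, Monnier and Quarez \cite{FMQ} computed the integral closure of $\SR(\Cent X)$ in the following cases. For a curve, it is the ring $\SO(X')$ of regular functions on the normalization \cite[Thm.~5.15]{FMQ}. It is $\SR(\Cent X)$ itself if $\Cent X=X_{reg}$ \cite[Thm.~5.7]{FMQ}, and more generally if the fibers of a resolution are connected for the constructible topology \cite[Prop.~5.11]{FMQ}. They also showed that an integral element has finitely many limits at each central point \cite[Lem.~5.9]{FMQ}. Related work treats the integral closure of the \emph{polynomial} ring in rings of continuous functions \cite{FMQ2,Mo,Be}, and locally bounded rational functions on non-singular varieties \cite{DFP}. We know of no earlier description of the integral closure of $\SR(\Cent X)$ for general singular surfaces. We give one with no assumption on the dimension or on the singularities. In what follows, $A$ is either $\SR(\Cent X)$ or $\SRR(\Cent X)$, and $A'$ is its integral closure in $\K(X)$.

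After some preliminaries, we study in the second section the ring $\F(X)$ of locally bounded rational functions with finitely many limits at each central point. We prove an analogue of Zariski's main theorem: $A$ is integrally closed if and only if $A=\F(X)$. We then obtain two birational models $X^h$ and $X^\nu$ of $X$ such that $\SR(\Cent X)=\SRR(\Cent X^h)$ and $\F(X)=\SRR(\Cent X^\nu)$. The first one reduces the study of $\SR$ to that of $\SRR$. The second one is the normalization of $X$ with respect to continuous rational maps.

The third section contains the main results. In general $A'$ is smaller than $\F(X)$, because an integral equation for $f$ also constrains the complex conjugates, in the sense of Galois theory, of the limits of $f$ along the singular locus. It then constrains the conjugates of the limits of these, and so on. We construct finitely many non-singular varieties $Y_0,\dots,Y_r$, proper over $\Cent X$ and independent of $f$, which carry these conjugates $f_0=f,f_1,\dots,f_r$. Theorem \ref{main} states that \emph{$f$ belongs to $A'$ if and only if each $f_j$ is continuous and takes finitely many values on each fiber of $Y_j\to\Cent X$}. The integral equation can then be chosen of a degree depending only on $X$. We deduce in Theorem \ref{geom} that \emph{$A'$ is the ring of hereditarily rational functions on a semialgebraic set of complex points, proper with finite fibers over $\Cent X$}.

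The theorem on curves suggests that $A'$ should be of the form $\SR(\Cent Z)$ for a real algebraic set $Z$. The fourth section gives a necessary and sufficient geometric condition for this. In the last section we see that it holds for isolated singularities and fails for some surfaces. We also prove that, for a surface, $A'$ is a finite $A$-module and the connectedness condition of \cite[Prop.~5.11]{FMQ} is necessary as well as sufficient. Both statements fail in dimension three.

\section{Preliminaries}

We fix the notation, and adapt two results of Koll\'ar and Nowak to the sets needed later.

\subsection{Real algebraic sets and central locus}

We follow the terminology of \cite{BCR}. A variety is a Zariski locally closed subset of some $\R^n$; it is biregular to an algebraic set. We write $\Pol$, $\SO$ and $\K$ for the rings of polynomial, regular and rational functions, $\Z(\cdot)$ for real zero sets, and $V_\C$ for the complexification of an algebraic set $V$. Topological terms, including properness, refer to the Euclidean topology unless otherwise stated. A property holds at a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset. Such a subset is dense when the variety is non-singular. We use freely semialgebraic dimension theory and Sard's theorem \cite[Sect.~2.8, Thm.~9.6.2]{BCR}.

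Throughout, $X\subset\R^n$ is an irreducible algebraic set, and
$$S=\Cent X,\qquad \delta(X)=\dim(S\setminus X_{reg}).$$
The ring $\SR(S)$ consists of the continuous functions on $S$ which agree with an element of $\K(X)$ at a general point. A resolution is a proper birational regular map $\pi:Y\to X$ with $Y$ non-singular and irreducible. Its image is $S$. Unless otherwise stated, we take it biregular over $X_{reg}$ \cite{Hi}. We rely on the following result.

\begin{thm}[{\cite[Cor.~5.8]{FMQ}}]\label{smooth}
If $Y$ is non-singular and irreducible, then $\SR(Y)$ is integrally closed in $\K(Y)$.
\end{thm}

\subsection{Hereditarily rational functions}

We use the description of these functions by stratifications \cite{KN,KK}, and allow complex points.

\begin{defn}\label{strat}
Let $T\subset\C^N$. A function $g:T\to\C$ is \emph{stratified rational} if there are a finite partition of $\C^N$ into Boolean combinations $E_k$ of complex zero sets of real polynomials, and real polynomials $p_k,q_k$, such that $q_k$ has no zero on $E_k$ and $g=p_k/q_k$ on $T\cap E_k$. The $\R$-algebra of continuous stratified rational functions on $T$ is denoted by $\SRR(T)$. Its elements are called \emph{hereditarily rational}.
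\end{defn}

These functions are stable under composition, and those without zeros are invertible. Suppose that $T\subset\R^N$. By Noetherian induction, $g$ is stratified rational if and only if, for each irreducible algebraic set $V$ in which $T\cap V$ is Zariski dense, $g$ agrees with an element of $\K(V)$ at the general points of $V$ lying in $T$. So $\SRR(S)$ is the ring considered in \cite{FMQ}.

The next lemma extends \cite[Prop.~8]{KN} to coverings, with the same idea of proof.

\begin{lem}\label{restr}
Let $V$ be a non-singular irreducible variety, and let $P\in\SO(V)[t]$ be monic with nowhere vanishing discriminant. Let $\Omega$ be an open subset of the covering
$$\widetilde V=\{(x,t)\in V\times\C\mid P(x,t)=0\}$$
of $V$. If a continuous function $g:\Omega\to\C$ agrees with some $G\in\K(V)[t]$ over a general point of $V$, then $g\in\SRR(\Omega)$.
\end{lem}

\begin{proof}
Let $V_1\subset V$ be irreducible and Zariski closed. By Noetherian induction, it suffices to show that $g$ agrees with an element of $\K(V_1)[t]$ over a general point of $V_1$. After shrinking $V$ around a non-singular point of $V_1$, we can join $V_1$ to $V$ by a chain of non-singular irreducible subvarieties, each of codimension one in the next. So we may assume that $V_1$ has codimension one.

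The local ring $R$ of $V$ along $V_1$ is then a discrete valuation ring. Let $h$ be a uniformizer and set $D=R[t]/(P)$. The maximal ideals $\m_l$ of $D$ correspond to the irreducible factors $P_l$ of $P$ in $\K(V_1)[t]$. These factors are simple, so $D_{\m_l}$ is a discrete valuation ring with uniformizer $h$. For each $l$ we thus have a relation
$$h^e\,b\,G=a\quad\text{in }\K(V)[t]/(P),$$
where $e\geq0$, $a\in D$, $b\in D\setminus\m_l$, and $a\notin\m_l$ if $e>0$. Shrink $V$ so that $h$ and the coefficients of $a$ and $b$ are regular. By density, $h^ebg=a$ on $\Omega$.

Over a general point $x$ of $V_1$, a given element of $D\setminus\m_l$ vanishes at no root of $P_l(x,\cdot)$. If $e>0$, it follows that $\Omega$ contains none of these roots. If $e=0$, then $g=a/b$ at those which lie in $\Omega$. The Chinese remainder theorem now gives the required element of $\K(V_1)[t]$.
\end{proof}

Taking $P=t$, we see that a continuous rational function on an open subset of a non-singular irreducible variety is hereditarily rational.

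The following is a semialgebraic version of the extension theorem of \cite{KN}. The formula in the proof is a variant of theirs.

\begin{lem}\label{ext}
Let $E\subset\R^n$ be closed and semialgebraic, and let $Z\subset\R^n$ be algebraic. Every $g\in\SRR(E\cap Z)$ extends to an element of $\SRR(E)$ which agrees on $E\setminus Z$ with a regular function on $\R^n\setminus Z$.
\end{lem}

\begin{proof}
We use Noetherian induction on $Z$, which we may assume non-empty. There are polynomials $p,q$ such that $Z_1=Z\cap\Z(q)$ differs from $Z$ and $g=p/q$ on $(E\cap Z)\setminus Z_1$. Subtract from $g$ the extension of $g_{|E\cap Z_1}$ given by induction. Changing $p$ and $q$, but not $Z_1$, we may thus assume that $g=0$ on $E\cap Z_1$. After replacing $(p,q)$ with $(pq,q^2)$, we have $p=qg$ on $E\cap Z$.

Write $Z=\Z(h)$, and let $\tilde g$ be a continuous semialgebraic extension of $g$ to $E$ \cite[Prop.~2.6.9]{BCR}. By the \L ojasiewicz inequality \cite[Thm.~2.6.6]{BCR}, we have $(p-q\tilde g)^M=he$ for some $M\geq1$ and some continuous function $e$ on $E$. Take $N>M$ and set
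$$\rho=q^{2N}+h^2,\qquad G=p\,q^{2N-1}/\rho .$$
The function $G$ is regular outside $Z_1=\Z(\rho)$ and equals $g$ on $(E\cap Z)\setminus Z_1$. On $E\setminus Z_1$ we have
$$|G|\leq|\tilde g|+|e|^{1/M}\rho^{\frac1{2M}-\frac1{2N}}.$$
Hence $G$, extended by zero on $Z_1$, is continuous on $E$.
\end{proof}

\section{Rational functions with finitely many limits}

In this section we characterize the case where $A$ is integrally closed, and we construct the models $X^h$ and $X^\nu$.

\subsection{Integrally closed rings of continuous rational functions}

For $f\in\K(X)$, let $\Gamma_f\subset S\times\R$ be the closure of the graph of $f$ over a non-empty Zariski open subset of $X_{reg}$ on which $f$ is regular. It does not depend on this subset.

\begin{defn}
We denote by $\F(X)$ the ring of those $f\in\K(X)$ for which $\Gamma_f\to S$ is proper with finite fibers. In other words, $f$ is bounded near each point of $S$ and has finitely many limits there.
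\end{defn}

\begin{thm}\label{zmt}
Let $A$ be $\SR(S)$ or $\SRR(S)$. Then $A'\subset\F(X)$. Moreover, $A$ is integrally closed if and only if $A=\F(X)$.
\end{thm}

\begin{proof}
A root in $\K(X)$ of a monic polynomial over $\F(X)$ is locally bounded, and its limits at a point are roots of finitely many monic real polynomials. So $\F(X)$ is integrally closed. Since it contains $A$, it contains $A'$.

Assume that $A$ is integrally closed, and let $f\in\F(X)$. Choose a minimal algebraic set $Z\subset X$ such that $f$ extends continuously to $S\setminus Z$, the extension being required to be stratified rational if $A=\SRR(S)$. We must show that $Z$ is empty.

Otherwise, let $V$ be an irreducible component of $Z$. The set $\Gamma_f\cap(V\times\R)$ has dimension at most $\dim V$, so a non-zero element of $\Pol(V)[t]$ vanishes on it. Lift this element to $\Pol(X)[t]$, keeping its degree. Multiply it by $t$, and by a polynomial which vanishes on the other components of $Z$ but not on $V$. We get
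$$P=c_0t^d+\dots+c_d\in\Pol(X)[t],\qquad d\geq1,\qquad Z\not\subset\Z(c_0),$$
which vanishes on $\Gamma_f\cap(Z\times\R)$. The function $P(f)$ tends to zero at each point of $S\cap Z$, so it belongs to $A$. Since $c_0^{d-1}P(f)$ is a monic polynomial in $c_0f$, the function $c_0f$ is integral over $A$, and therefore lies in $A$. We can thus replace $Z$ with $Z\cap\Z(c_0)$, contrary to minimality.
\end{proof}

\begin{cor}\label{onres}
Let $\pi:Y\to X$ be a resolution. Then $\F(X)$ is the ring of functions in $\SR(Y)$ which take finitely many values on each fiber of $\pi$, and $\SR(S)$ is the ring of those which are constant on each fiber.
\end{cor}

\begin{proof}
We have $\F(X)\subset\F(Y)$, and $\F(Y)=\SR(Y)$ by Theorems \ref{smooth} and \ref{zmt}. For $f\in\SR(Y)$, properness of $\pi$ gives $\Gamma_f=(\pi,f)(Y)$. Both assertions follow.
\end{proof}

\subsection{A Stein factorization}\label{secstein}

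Let $Y$ be a finite disjoint union of non-singular irreducible varieties, and let $\pi:Y\to\R^n$ be a proper regular map. We denote by $\F(\pi)$ the ring of continuous functions $Y\to\C$ whose real and imaginary parts are rational on each component, and which take finitely many values on each fiber of $\pi$. It is an algebra over $\R[x]=\R[x_1,\dots,x_n]$.

Given an irreducible algebraic set $V\subset\R^n$, choose a finite partition of $\pi^{-1}(V)$ into non-singular irreducible varieties. The pieces $W$ whose image is Zariski dense in $V$ are called the \emph{dominant strata} over $V$. For such a $W$, let $L_W$ be the algebraic closure of $\K(V)$ in the field $\K(W)\otimes_\R\C$. It is a finite extension of $\K(V)$.

By Lemma \ref{restr}, a function $g\in\F(\pi)$ induces an element $g_W$ of $\K(W)\otimes_\R\C$. In fact
$$g_W\in L_W.$$
Indeed, if $u$ is the real or the imaginary part of $g$, then $(\pi,u)(W)$ has dimension $\dim V$, so it is not Zariski dense in $V\times\R$.

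\begin{prop}\label{stein}
Let $B$ be any $\R[x]$-subalgebra of $\F(\pi)$. There exist $b_1,\dots,b_m\in B$ such that, setting
$$\phi=(\pi,b_1,\dots,b_m):Y\to\R^n\times\C^m,$$
each element of $B$ is of the form $\hat g\circ\phi$ with $\hat g\in\SRR(\phi(Y))$.
\end{prop}

\begin{proof}
Let $V\subset\R^n$ be an irreducible algebraic set. We claim that there are a non-empty Zariski open set $V^\circ\subset V$ and $b\in B$ such that, on $\pi^{-1}(V^\circ)$, each $g\in B$ is a stratified rational function of $\psi=(\pi,b)$. Granting the claim, Noetherian induction gives $b_1,\dots,b_m$ such that each $g\in B$ equals $\hat g\circ\phi$ with $\hat g$ stratified rational. Since $\phi$ is proper, $\hat g$ is continuous.

The claim is trivial if there is no dominant stratum over $V$. Otherwise, the $\K(V)$-span of the image of $B$ in $\prod_WL_W$ is a finite reduced $\K(V)$-algebra. Choose a basis of it coming from $B$. Its primitive elements are given by the non-vanishing of a non-zero polynomial in the coordinates, so one of them has real coordinates. It is the image of some $b\in B$. Let $P\in\K(V)[t]$ be its minimal polynomial, which is squarefree.

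Choose $V^\circ\subset V_{reg}$ on which $P$ has regular coefficients and non-vanishing discriminant. Shrink it so that, over $V^\circ$, the dominant strata cover $\pi^{-1}(V^\circ)$ and map to $V^\circ$ by submersions. By continuity, $\psi$ sends $\pi^{-1}(V^\circ)$ into the covering $\widetilde V$ of $V^\circ$ defined by $P$. Let $\Omega$ be its image.

Let $g\in B$. There is a single $G\in\K(V)[t]$ such that $g_W=G(b_W)$ for all $W$. By continuity, $g=G\circ\psi$ over each point of $V^\circ$ at which the coefficients of $G$ are regular. Through any $w\in\pi^{-1}(V^\circ)$ passes a continuous local section $s$ of $\pi$ over $V^\circ$. Then $\psi\circ s$ is a local section of $\widetilde V\to V^\circ$, so its image is a neighborhood of $\psi(w)$ in $\widetilde V$. On this neighborhood, $(x,t)\mapsto g(s(x))$ is a continuous extension of $G$, with value $g(w)$ at $\psi(w)$. Hence $\Omega$ is open. Continuous extensions of $G$ are unique, so they glue to a continuous function $\hat g$ on $\Omega$ with $g=\hat g\circ\psi$. It is stratified rational by Lemma \ref{restr}.
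\end{proof}

\subsection{Hereditary model and regulous normalization}

\begin{thm}\label{models}
There exist irreducible algebraic sets $X^h$ and $X^\nu$, with birational polynomial maps to $X$ which are biregular over $X_{reg}$, such that:
\begin{enumerate}
\item[1)] the map $\Cent X^h\to S$ is a homeomorphism, and
$$\SR(S)=\SR(\Cent X^h)=\SRR(\Cent X^h);$$
\item[2)] the map $\Cent X^\nu\to S$ is proper and surjective with finite fibers, and
$$\F(X)=\SR(\Cent X^\nu)=\SRR(\Cent X^\nu).$$
\end{enumerate}
In particular $\F(X^h)=\F(X)$ and $\delta(X^h)\leq\delta(X)$.
\end{thm}

\begin{proof}
Let $\pi:Y\to X$ be a resolution, and let $B$ be $\SR(S)$ or $\F(X)$. By Corollary \ref{onres}, Proposition \ref{stein} applies to $B$. Using Lemma \ref{ext}, we change each $b_l$ into a function in $\SR(Y)$ which is regular over $X_{reg}$ and has the same values over $S\setminus X_{reg}$. The new functions lie in $B$ by Corollary \ref{onres}. The conclusion of Proposition \ref{stein} still holds, because over $X_{reg}$ each element of $B$ is a stratified rational function of $\pi$ alone.

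Let $Z\subset\R^{n+m}$ be the Zariski closure of the graph of $(b_1,\dots,b_m)$ over $X_{reg}$. The projection $Z\to X$ is birational and biregular over $X_{reg}$, and $\Cent Z=\phi(Y)$. So $\Cent Z\to S$ is proper and surjective with finite fibers, and it is a homeomorphism if $B=\SR(S)$. In both cases this gives $\SR(\Cent Z)\subset B$. By construction, $B\subset\SRR(\Cent Z)$.
\end{proof}

We call $X^h$ a \emph{hereditary model} and $X^\nu$ a \emph{regulous normalization} of $X$. They are unique up to a homeomorphism of central loci which is hereditarily rational in both directions. Unlike the varieties of \cite{FMQ2,Mo,Be}, they are not required to be finite over $X$ in the algebraic sense. The proof gives their existence, and we do not claim an algorithm to find them. The second name is justified by a universal property.

\begin{cor}\label{univ}
The ring $\SR(\Cent X^\nu)$ is integrally closed. Let $Z$ be an irreducible algebraic set such that $\SR(\Cent Z)$ is integrally closed, and let $\mu:\Cent Z\to S$ be a continuous rational map whose image is Zariski dense in $X$. Then $\mu^*\F(X)\subset\SR(\Cent Z)$, and $\mu$ lifts uniquely to a continuous rational map $\Cent Z\to\Cent X^\nu$.
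\end{cor}

\begin{proof}
We have seen that $\F(X)$ is integrally closed. For $f\in\F(X)$, the function $\mu^*f$ is locally bounded, and its limits at $z$ are limits of $f$ at $\mu(z)$. So it lies in $\F(Z)$, which equals $\SR(\Cent Z)$ by Theorem \ref{zmt}. Applying this to the coordinates of $X^\nu$ gives the lift. It is unique by density.
\end{proof}

\section{Integral closure of the ring of continuous rational functions}

We now determine $A'$. By Theorem \ref{models}, it is enough to work with $\SRR(S)$.

\subsection{Gluing integral equations}

For curves, integral equations are obtained in \cite[proof of Thm.~5.15]{FMQ} from the product of the $f-c$, where $c$ runs over the limits of $f$ at a point. The next proposition carries out this idea along a stratification.

\begin{prop}\label{glue}
Let $X=X_0\supset X_1\supset\dots\supset X_{s+1}=\emptyset$ be algebraic sets, and set $U_k=S\cap(X_k\setminus X_{k+1})$. Let $\Gamma\subset S\times\C$ be proper over $S$. Assume that for each $k$ there is a monic $P_k\in\SRR(U_k)[t]$, of degree $d_k\geq1$, such that the fiber $\Gamma_x$ is the set of all complex roots of $P_k(x,\cdot)$ for every $x\in U_k$. Then some monic $Q\in\SRR(S)[t]$ of degree $d_0\cdots d_s$ vanishes on $\Gamma$.
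\end{prop}

\begin{proof}
We construct, by descending induction, a monic $Q_k\in\SRR(S)[t]$ of degree $d_k\cdots d_s$ which vanishes on the part of $\Gamma$ over $X_k$. Start with $Q_{s+1}=t$. Given $Q_{k+1}$, write for $x\in U_k$
$$\prod_{P_k(x,t)=0}\bigl(u-Q_{k+1}(x,t)\bigr)=u^{d_k}+\sum_{l=1}^{d_k}c_l(x)u^{d_k-l},$$
the roots being counted with multiplicity. The $c_l$ are polynomials in the coefficients of $P_k$ and $Q_{k+1}$, so they belong to $\SRR(U_k)$.

Let $x\in U_k$ tend to $x_0\in S\cap X_{k+1}$. By properness, the roots of $P_k(x,\cdot)$ stay bounded and accumulate only on $\Gamma_{x_0}$, where $Q_{k+1}$ vanishes. So $c_l(x)$ tends to zero. Extended by zero, $c_l$ belongs to $\SRR(S\cap X_k)$, and we extend it to $S$ by Lemma \ref{ext}. The polynomial
$$Q_k=Q_{k+1}^{d_k}+\sum_{l=1}^{d_k}c_l\,Q_{k+1}^{d_k-l}$$
vanishes on $\Gamma$ both over $U_k$ and over $X_{k+1}$.
\end{proof}

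\subsection{Sheets and conjugates}

We construct a finite family of proper regular maps $\pi_j:Y_j\to X$ with image in $S$, where each $Y_j$ is non-singular and irreducible. We call it a \emph{system of sheets} of $X$. It comes with a decreasing sequence of algebraic sets $X_k$ such that $S\cap X_k$ is Zariski dense in $X_k$.

Let $\pi_0:Y_0\to X$ be a resolution, let $X_0=X$, and let $X_1$ be the Zariski closure of $S\setminus X_{reg}$. Thus $U_0=S\setminus X_1$ is $X_{reg}$. For $k\geq1$, as long as $X_k$ is non-empty, step $k$ goes as follows.

Choose an irreducible component $V$ of $X_k$. Let $\W_k$ be the set of dominant strata over $V$ of all the sheets built before this step. It is non-empty since $\pi_0(Y_0)=S$. For $W\in\W_k$, choose a primitive element $\theta_W$ of $L_W$ over $\K(V)$ whose minimal polynomial $P_W$ has coefficients in $\Pol(V)$. The real and imaginary parts of $\theta_W$ are integral over $\SO(W)$. As $W$ is non-singular, they are regular on $W$. Set
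$$C_W=\{(x,t)\in(S\cap V)\times\C\mid P_W(x,t)=0\}.$$

This is a closed semialgebraic subset of $\R^{n+2}$ of dimension $\dim V$, proper over $V$. By \cite[Thm.~2.7.2]{BCR}, it is a finite union of sets $\{g_1\geq0,\dots,g_p\geq0\}$ with $g_l$ polynomial. Each of these is the image of the algebraic set $\{u_1^2=g_1,\dots,u_p^2=g_p\}$ under a proper projection with finite fibers. Resolve the irreducible components of dimension $\dim V$ of these algebraic sets. We obtain finitely many proper regular maps
$$(\pi_j,\tau_j):Y_j\to C_W,$$
where $\dim Y_j=\dim V$ and $\pi_j(Y_j)$ is Zariski dense in $V$. Their images cover $C_W$ outside a subset of smaller dimension. These are the new sheets, and we say that they are \emph{attached} to $W$. Each of them has a $\K(V)$-embedding
$$\sigma_j:L_W\to\K(Y_j)\otimes_\R\C,\qquad\theta_W\mapsto\tau_j.$$

Now choose a non-empty $V^\circ\subset V_{reg}$, Zariski open in $X_k$, over which:
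\begin{enumerate}
\item[(a)] the earlier sheets are covered by the strata $W\in\W_k$;
\item[(b)] the discriminants of the $P_W$ do not vanish;
\item[(c)] the sheets attached to $W$ cover $C_W$, for each $W\in\W_k$;
\item[(d)] the new maps $\pi_j$ are local diffeomorphisms to $V^\circ$.
\end{enumerate}
Let $X_{k+1}$ be the Zariski closure of $(S\cap X_k)\setminus V^\circ$. Then $U_k=S\cap(X_k\setminus X_{k+1})$ equals $S\cap V^\circ$, and it is open in $V^\circ$ by (c) and (d). The sheets built at later steps have no point over $U_k$.

Since $X_{k+1}\subsetneq X_k$, the process stops. We number the sheets $Y_0,\dots,Y_r$ in order of appearance. Note that $\dim Y_j\leq\delta(X)$ for $j\geq1$.

\begin{defn}
The \emph{conjugates} $f_j\in\K(Y_j)\otimes_\R\C$ of $f\in\K(X)$ are defined inductively. We set $f_0=f\circ\pi_0$. If $Y_j$ is attached to a stratum $W$ of $Y_i$, and if $f_i$ is defined and extends to an element of $\F(\pi_i)$, we set
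$$f_j=\sigma_j\bigl((f_i)_W\bigr).$$
\end{defn}

\subsection{The integral closure}

\begin{thm}\label{main}
Let $X$ be an irreducible real algebraic set. Let $A=\SRR(\Cent X)$ (resp.\ $A=\SR(\Cent X)$), and fix a system of sheets $\pi_0,\dots,\pi_r$ of $X$ (resp.\ of $X^h$). There is an integer $N$ such that, for $f\in\K(X)$, the following properties are equivalent:
\begin{enumerate}
\item[1)] $f$ is integral over $A$.
\item[2)] For $j=0,\dots,r$ successively, the conjugate $f_j$ extends continuously to $Y_j$ and takes finitely many values on each fiber of $\pi_j$.
\item[3)] $f$ is a root of a monic polynomial of degree $N$ with coefficients in $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{models} we may assume that $A=\SRR(S)$. Clearly 3) implies 1).

Let us prove that 1) implies 2). Let $Q\in A[t]$ be monic with $Q(f)=0$. We show by induction on $j$ that $f_j\in\F(\pi_j)$ and that $Q(\pi_j,f_j)=0$ on $Y_j$.

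We first check this equation as an identity of rational functions. It is clear for $j=0$. Suppose that $Y_j$ is attached to a dominant stratum $W\subset Y_i$ over $V$. The coefficients of $Q$ are hereditarily rational, so $Q$ induces a polynomial $Q_V\in\K(V)[t]$. Both $\pi_i(W)$ and $\pi_j(Y_j)$ lie in $S$ and are Zariski dense in $V$. Restricting the equation of $f_i$ to $W$ gives $Q_V((f_i)_W)=0$. Applying $\sigma_j$ gives $Q_V(f_j)=0$, which is the desired identity.

The coefficients of $Q(\pi_j,\cdot)$ are real and belong to $\SR(Y_j)$. Thus $f_j$ and $\overline{f_j}$ are integral over $\SR(Y_j)$, and so are the real and imaginary parts of $f_j$. By Theorem \ref{smooth}, $f_j$ extends continuously to $Y_j$. The equation then holds everywhere, so $f_j$ takes finitely many values on each fiber.

Let us prove that 2) implies 3). The set
$$\Gamma=\bigcup_{j=0}^r(\pi_j,f_j)(Y_j)\subset S\times\C$$
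is proper over $S$. We check the hypothesis of Proposition \ref{glue}. Over $U_0=X_{reg}$ the set $\Gamma$ is defined by $t-f$, and $f\in\SRR(U_0)$ by Lemma \ref{restr}.

Fix $k\geq1$ and use the notation of step $k$. For a stratum $W\in\W_k$ of $Y_i$, write $(f_i)_W=G_W(\theta_W)$, with $G_W\in\K(V)[t]$ of degree less than $d=\deg P_W$. We claim that the coefficients of $G_W$ extend continuously to $U_k$.

Near a point of $U_k$, the roots of $P_W$ are pairwise distinct continuous functions $t_1,\dots,t_d$, by (b). By (c) and (d), for each $l$ there are a sheet $Y_j$ attached to $W$ and a local inverse $s$ of $\pi_j$ such that $\tau_j\circ s=t_l$. Since $f_j=G_W(\pi_j,\tau_j)$ as rational functions, $f_j\circ s$ is a continuous extension of $x\mapsto G_W(x,t_l(x))$. Inverting the Vandermonde matrix of $t_1,\dots,t_d$ proves the claim.

As $U_k$ is open in $V^\circ$, Lemma \ref{restr} shows that $G_W\in\SRR(U_k)[t]$. By continuity, at all points lying over $U_k$ we have
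\begin{equation}\label{values}
\begin{aligned}
f_i&=G_W(\pi_i,\theta_W)&&\text{on }W,\\
f_j&=G_W(\pi_j,\tau_j)&&\text{on each }Y_j\text{ attached to }W.
\end{aligned}
\end{equation}
With (a) and (c), this shows that for $x\in U_k$ the fiber $\Gamma_x$ is exactly the set of roots of
$$P_k(x,u)=\prod_{W\in\W_k}\ \prod_{P_W(x,t)=0}\bigl(u-G_W(x,t)\bigr).$$
This polynomial is monic, with coefficients in $\SRR(U_k)$. Proposition \ref{glue} gives a monic $Q\in A[t]$ which vanishes on $\Gamma$, so that $Q(f)=0$. Its degree
$$N=\prod_{k\geq1}\ \sum_{W\in\W_k}\deg P_W$$
does not depend on $f$.
\end{proof}

The iteration in the construction is necessary: the sheets attached to strata of $Y_0$ do not suffice.

\begin{ex}
Let $P_1=(s^2-u)(s^2+1)+v^2$ and $P=(s^2+v^2)P_1$. Let $X\subset\R^4$ be the Zariski closure of the image of $\pi_0(u,v,s)=(u,v,P,sP)$. In coordinates $(u,v,a,b)$, its equation is $a^7=a^6P(u,v,b/a)$. Its singular locus is the plane $V=\{a=b=0\}$, and $\pi_0$ is a finite resolution. The set $S\cap V$ is the union of the line $\ell=\{v=0\}$ and of the projection $\Delta$ of $\Z(P_1)$, which lies in $\{u\geq0\}$.

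The function $q=s^2+1+(u+\frac12)^2$ is integral over $\Pol(X)$ and positive on $Y_0=\R^3$. For real $u,v$ with $u\geq0$, the polynomials $q$ and $P_1$ have no common root $s\in\C$. The real curves of $Y_0$ over $\ell$ are given by $s^2=u$ and by $s=0$, and on each of them $q$ is a polynomial in $u$ without real roots. Hence the conjugates of $q$ have no zero on the sheets attached to strata of $Y_0$. So $f=1/q$ satisfies condition 2) on $Y_0$ and on these sheets.

Suppose however that $Q(f)=0$ with $Q\in\SRR(S)[t]$ monic. Since $P_1$ is irreducible, $Q(u,v,1/q)=0$ for a general $(u,v)\in\Delta$ and every complex root $s$ of $P_1$. The half-line $\{u>0,\ v=0\}$ is interior to $\Delta$, and $\sqrt{-1}$ is a root of $P_1$ over it. By continuity, $Q(u,0,(u+\frac12)^{-2})=0$ for $u>0$. The coefficients of $Q$ are continuous and rational on $\ell$, hence regular. This contradicts the pole at $u=-\frac12$.
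\end{ex}

\subsection{Geometric counterpart}

The next theorem replaces Noether's theorem on the finiteness of the normalization. It cannot be strengthened to the finiteness of $A'$ as an $A$-module, by Example \ref{notfinite}.

\begin{thm}\label{geom}
Let $A$ be $\SR(S)$ or $\SRR(S)$. There exist a birational polynomial map $Z\to X$ from an irreducible algebraic set, and a closed semialgebraic set $T$ with $\Cent Z\subset T\subset Z_\C$, such that:
\begin{enumerate}
\item[1)] $T$ is stable under complex conjugation, and maps properly onto $S$ with finite fibers;
\item[2)] restriction to $\Cent Z$ is an isomorphism from $\SRR(T)$ onto $A'$;
\item[3)] evaluation is a bijection from $T$ onto the set of $\R$-algebra homomorphisms $A'\to\C$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $A=\SRR(S)$. Let $\pi:Y\to X$ be the disjoint union of the sheets. By Theorem \ref{main}, the map $f\mapsto(f_0,\dots,f_r)$ identifies $A'$ with an $\R[x]$-subalgebra $B$ of $\F(\pi)$. Let $\phi=(\pi,b_1,\dots,b_m)$ be given by Proposition \ref{stein}, and let $\phi_j$ be its restriction to $Y_j$. Set $T=\phi(Y)$, and let $Z$ be the Zariski closure of $\phi_0(Y_0)$ in $\R^{n+m}$.

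Then $Z\to X$ is birational, $\Cent Z=\phi_0(Y_0)$, and $T\to S$ is proper and surjective with finite fibers. Apply \eqref{values} to $b_1,\dots,b_m$. It shows that the fiber of $T$ over $x\in U_k$ is the union of the images of the root sets of the $P_W(x,\cdot)$ under real polynomial maps. So it is stable under conjugation. This proves 1).

Suppose that $Y_j$ is attached to $W\subset Y_i$, and let $\xi=(\phi_i)_W\in L_W^{n+m}$. As a rational map, $\phi_j$ is $\sigma_j(\xi)$. Therefore a real polynomial vanishes on $\phi_i(W)$ if and only if it vanishes on $\phi_j(Y_j)$. By induction on $j$, this gives $T\subset Z_\C$.

The map $g\mapsto g\circ\phi$ embeds $\SRR(T)$ in $\F(\pi)$, and its image contains $B$. Conversely, let $g\in\SRR(T)$, and let $f\in\K(X)$ be given by the real function $g\circ\phi_0$. We show by induction that $f_j=g\circ\phi_j$. With the notation of the previous paragraph, the general points of $W$ and of $Y_j$ are sent to the same piece of a partition for $g$ as in Definition \ref{strat}. If $g=p/q$ on that piece, then
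$$f_j=\sigma_j\bigl(p(\xi)/q(\xi)\bigr)=p(\phi_j)/q(\phi_j)=g\circ\phi_j.$$
By Theorem \ref{main}, $f\in A'$, and $g\circ\phi$ is its image in $B$. This proves 2).

Let $\chi:\SRR(T)\to\C$ be a homomorphism. The point $a=(\chi(x_1),\dots,\chi(x_n))$ is real, since a real polynomial in $x_l$ without real roots is invertible in $\SRR(T)$. So $\rho=\|x-a\|^2$ lies in $\ker\chi$. Suppose that the elements of $\ker\chi$ have no common zero in the finite, possibly empty, fiber $T_a$. Then one of them vanishes nowhere on $T_a$. Composing it with a suitable real polynomial without constant term, we get $h\in\ker\chi$ equal to $1$ on $T_a$.

By properness, $\rho$ is bounded below by a positive constant on the set $\{\operatorname{Re}h\leq0\}$. Also $|h|\leq C(1+\rho)^M$ on $T$ for some $C$ and $M$, by the polynomial growth of semialgebraic functions. For $C'$ large, $h+C'\rho(1+\rho)^M$ has positive real part on $T$. It is then an invertible element of $\ker\chi$, which is absurd. Hence the maximal ideal $\ker\chi$ is the ideal of a point $z\in T$, and $\chi$ is the evaluation at $z$ or at $\bar z$. The coordinates separate the points of $T$, so 3) follows.
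\end{proof}

\section{Totally central normalization}

We now ask when $A'$ is the ring of continuous rational functions on a central locus. For regular functions, the corresponding question is answered in \cite[Props.~3.2, 3.3]{FMQ} by the notion of totally real normalization. Here one needs a condition at the general point of each subvariety.

\begin{defn}
A regulous normalization $\nu:X^\nu\to X$ is \emph{totally central} if the following holds for every irreducible algebraic set $W\subset X^\nu$ in which $W\cap\Cent X^\nu$ is Zariski dense. Let $V$ be the Zariski closure of $\nu(W)$. Then, over a general point of $V$ lying in $S$, all the points of $W_\C$ belong to $\Cent X^\nu$.
\end{defn}

In this situation $\dim W=\dim V$, since $\Cent X^\nu\to S$ has finite fibers.

\begin{thm}\label{totcent}
Let $A=\SRR(S)$. The following properties are equivalent:
\begin{enumerate}
\item[1)] The $\R$-algebra $A'$ is isomorphic to $\SR(\Cent Z)$ or to $\SRR(\Cent Z)$, for some irreducible algebraic set $Z$.
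\item[2)] $A'=\F(X)=\SR(\Cent X^\nu)$.
\item[3)] The regulous normalization of $X$ is totally central.
\end{enumerate}
The same holds for $A=\SR(S)$, with $X^h$ in place of $X$ in {\rm 3)}.
\end{thm}

\begin{proof}
The last assertion follows from the others and Theorem \ref{models}. Clearly 2) implies 1). Assume 1), and use the isomorphism to identify $\K(Z)$ with $\K(X)$. Since $A'$ is integrally closed, Theorem \ref{zmt} gives $A'=\F(Z)=\SR(\Cent Z)$. The coordinates of $X$ define a birational continuous map $\Cent Z\to S$. So $\F(X)\subset A'$ by Corollary \ref{univ}, which gives 2).

Let us prove that 2) implies 3). Let $W$ and $V$ be as in the definition. A general point $x$ of $V$ lying in $S$ is a non-singular point of $V$, it is interior to $S\cap V$ in $V$, and $W_\C\to V_\C$ is an unramified covering over a neighborhood of it. Suppose that a point $w\in W_\C$ over such an $x$ is not in $\Cent X^\nu$. Then some real polynomial $q$ vanishes at $w$ and nowhere on $\Cent X^\nu$. Indeed, we take $\|z-w\|^2$ if $w$ is real, and $(z_l-w_l)(z_l-\overline{w_l})$ if the coordinate $w_l$ is not real.

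By 2), the function $1/q$ is integral over $A$. So there are $a_l\in A$ such that
$$1+a_1q+\dots+a_dq^d=0\quad\text{on }\Cent X^\nu.$$
Let $\alpha_l\in\K(V)$ be induced by $a_l$. Then $1+\sum\alpha_lq^l=0$ in $\K(W)$, and hence on $W_\C$ wherever the $\alpha_l$ are defined. Choose points $x'\in S\cap V$ tending to $x$ at which the $\alpha_l$ are defined and equal to the $a_l$. Lift them to points $w'\in W_\C$ tending to $w$. The $\alpha_l(x')$ stay bounded and $q(w')$ tends to zero, so $1=0$. This contradiction proves 3).

Let us prove that 3) implies 2). Let $f\in\F(X)=\SRR(\Cent X^\nu)$, and let $\Gamma=(\nu,f)(\Cent X^\nu)$. This set is proper over $S$. Let $V\subset X$ be an irreducible algebraic set in which $S\cap V$ is Zariski dense. Let $W_1,\dots,W_p$ be those irreducible components of the Zariski closure of $\nu^{-1}(V)\cap\Cent X^\nu$ which dominate $V$. We have $p\geq1$. The function $f$ induces an element of each $\K(W_l)$. Let $P\in\K(V)[t]$ be the product of the characteristic polynomials of these elements over $\K(V)$.

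For a general point $x$ of $V$, the roots of $P(x,\cdot)$ are the values of these elements at the points of the $(W_l)_\C$ over $x$. If moreover $x\in S$, then by 3) these points form the fiber of $\Cent X^\nu$ over $x$, and the values are those of $f$. So $\Gamma_x$ is the set of roots of $P(x,\cdot)$. By Noetherian induction, $\Gamma$ satisfies the hypothesis of Proposition \ref{glue} for some filtration of $X$. Hence $f\in A'$.
\end{proof}

\section{The case of surfaces}

The results take a simpler form when $\delta(X)\leq1$. This covers all surfaces, and also normal threefolds.

\subsection{The integral closure}

\begin{thm}\label{surf}
Let $A$ be $\SR(S)$ or $\SRR(S)$.
\begin{enumerate}
\item[1)] If $S\setminus X_{reg}$ is finite, then $A'=\F(X)$.
\item[2)] If $\delta(X)\leq1$, then $A'$ is a finite $A$-module.
\item[3)] Assume that $\delta(X)\leq1$ and $A=\SRR(S)$, and fix a resolution of $X$. Then $A'$ consists of the $f\in\F(X)$ with the following property. For each one-dimensional irreducible component $V$ of the Zariski closure of $S\setminus X_{reg}$, and each dominant stratum $W$ of the resolution over $V$, the coefficients of the minimal polynomial of $f_W$ over $\K(V)$ are bounded on every bounded subset of $S\cap V$ on which they are defined.
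\end{enumerate}
\end{thm}

For a curve, 1) and Corollary \ref{onres} give $A'=\SR(X')=\SO(X')$, which is \cite[Thm.~5.15]{FMQ}.

\begin{proof}
1) Let $f\in\F(X)$. It is hereditarily rational on $X_{reg}$ by Corollary \ref{onres} and Lemma \ref{restr}. So $\prod_c(f-c)$ lies in $\SRR(S)$, where $c$ runs over the limits of $f$ at the points of $S\setminus X_{reg}$ and over $0$.

2) Replacing $X$ with $X^h$ if necessary, we assume that $A=\SRR(S)$. For $j\geq1$, the sheet $Y_j$ dominates a point or a curve $V$. The image $A_j$ of $A$ in $\K(V)$ contains $\Pol(V)$, so it is Noetherian by the Krull--Akizuki theorem \cite[Thm.~11.7]{Ma}. The integral closure $D_j$ of $\Pol(V)$ in $\K(Y_j)\otimes_\R\C$ is finite over $\Pol(V)$, and it is a field or a Dedekind domain. The ring $A_jD_j$ is therefore finite over $A_j$. It is integrally closed, since it lies between $D_j$ and its fraction field.

It follows that $f\mapsto(f_1,\dots,f_r)$ is an $A$-linear map from $A'$ to the Noetherian $A$-module $\prod_jA_jD_j$. If $f$ is in its kernel, then $f_0$ vanishes over $S\setminus X_{reg}$ by (a), so $f\in A$. Hence $A'/A$ is finitely generated.

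3) The sheets $Y_j$ with $j\geq1$ are points or curves, and the points impose no condition in Theorem \ref{main}. The curves are the sheets attached to the strata $W$ of the statement. On such a sheet $\pi_j$ has finite fibers, and $f_j$ extends continuously if and only if it is locally bounded. Over a general point of $V$ lying in $S$, the values of these $f_j$ are all the complex roots of the minimal polynomial of $f_W$. The roots of a monic polynomial are bounded if and only if its coefficients are.
\end{proof}

The conditions of Theorem \ref{totcent} can fail for a central surface with non-singular normalization.

\begin{ex}
Let $X=\Z(x^3-xy^2-zy^3)\subset\R^3$. Its singular locus is the $z$-axis, and its normalization is the surjective map
$$X'=\R^2\to X,\qquad(y,t)\mapsto(ty,\,y,\,t^3-t).$$
Thus $\F(X)=\SR(\R^2)$. If $g\in\SR(X)$, the rational function $g(0,t)$ is constant on the real fibers of $z=t^3-t$. It cannot generate the cubic extension $\R(t)$ of $\R(z)$, so it lies in $\R(z)$. Hence $\SR(X)=\SRR(X)$.

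The number $t^3-t$ is real exactly when $t$ is real or lies on the hyperbola $H=\{a+b\sqrt{-1}\mid 3a^2-b^2=1\}$. By Theorem \ref{surf},
$$\SR(X)'=\{g\in\SR(\R^2)\mid g(0,t)\text{ has no pole on }H\}.$$
The set $T$ of Theorem \ref{geom} can be taken to be $\R^2\cup(\{0\}\times H)$. The function $1/(t^2+2t+3)$ is regular on $X'$, but its poles lie on $H$. So $\SR(X)'$ does not even contain $\SO(X')$. By Theorem \ref{totcent}, it is not isomorphic to any ring $\SR(\Cent Z)$.
\end{ex}

The bound on $\delta(X)$ in the second statement is also sharp.

\begin{ex}\label{notfinite}
Let $X=\Z(x^2-y^2z)\subset\R^4$, with coordinates $(x,y,z,w)$ and resolution $(y,t,w)\mapsto(ty,y,t^2,w)$. For $g\in\SR(\R^3)$, set $g^*(y,t,w)=g(y,-t,w)$, and let $\partial g$ be the restriction of $g-g^*$ to $\{y=0\}$. Then $A=\SR(S)$ is the kernel of $\partial$, and $\partial$ is $A$-linear. Since $g+g^*$ and $gg^*$ lie in $A$, we have $A'=\SR(\R^3)$.

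Suppose that $g_1,\dots,g_m$ generate the $A$-module $A'$. The $\partial g_l$ vanish for $t=0$. By the \L ojasiewicz inequality, there is an integer $M$ such that $\partial g=O(|t|^{1/M})$ near the origin for every $g\in A'$. But $g=tw^{k+1}/(t^2+w^{2k})$ is continuous, and $\partial g=w$ along $t=w^k$. This is a contradiction for $k>M$.
\end{ex}

\subsection{Connectedness of the fibers}

An algebraic set is $\Co$-connected in the sense of \cite{FMQ} if it is not the disjoint union of two non-empty subsets which are closed and Zariski constructible.

\begin{prop}
Assume that a resolution $\pi:Y\to X$ has only finitely many infinite fibers, as is the case for surfaces and for isolated singularities. Then $\SR(S)$ is integrally closed if and only if all the fibers of $\pi$ over $S$ are $\Co$-connected.
\end{prop}

\begin{proof}
The condition is sufficient by \cite[Prop.~5.11]{FMQ}. Conversely, suppose that a fiber is the disjoint union of two non-empty closed constructible sets $E_0$ and $E_1$. By Lemma \ref{ext}, some $f\in\SR(Y)$ equals $1$ on $E_1$, and vanishes on $E_0$ and on all the other infinite fibers. By Corollary \ref{onres}, it lies in $\F(X)\setminus\SR(S)$. We conclude by Theorem \ref{zmt}.
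\end{proof}

In dimension three, connectedness of the fibers can no longer replace the criterion of Theorem \ref{zmt}.

\begin{ex}
Let $X=\Z(w^2-(x^2+y^2)^2-z^2x^4)\subset\R^4$. It is central, and singular along the $z$-axis. Setting $w=s(x^2+y^2)$ gives a resolution by the subvariety $Y$ of $\R^4\times\mathbb P^1(\R)$, with coordinates $(x,y,z,s,[u:v])$, defined by
$$xv=yu,\qquad s^2=1+\frac{z^2u^4}{(u^2+v^2)^2}.$$
Let $E_z$ be the fiber over $(0,0,z,0)$. For $z\neq0$ it is a non-singular irreducible curve, because $(u^2+v^2)^2+z^2u^4$ is not a square. A function in $\F(X)$ is rational on $E_z$ and takes finitely many values there, so it is constant on $E_z$. By continuity it is constant on $E_0$ as well. Thus $\F(X)=\SR(X)$, and $\SR(X)$ is integrally closed.

Now let $Y_1\to X$ be any resolution, biregular over $X_{reg}$ or not. We have $1\leq s^2\leq1+z^2$. By \cite{Hi}, the function $s$ becomes regular after a composition $\beta:Y_2\to Y_1$ of blowings-up with non-singular centers. On the fiber of $Y_2$ over the origin, $s$ takes exactly the two values $\pm1$. The fibers of $\beta$ are connected, so the two level sets have disjoint images in $Y_1$. These images are closed. They are also constructible, since $\beta$ has regular sections over the pieces of a constructible partition of $Y_1$. Hence the fiber of $Y_1$ over the origin is not $\Co$-connected.
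\end{ex}

\end{document}
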